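\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ccd}{ccd}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}

\title{On Hecke's estimate and the cohomological dimension of Siegel modular varieties}
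\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan proved that a Siegel modular variety of genus $g\geq2$, dimension $d$ and arbitrary level has coherent cohomological dimension at most $d-2$. We give a short proof. By duality, the point is that formal sections along the boundary converge. We obtain this from one self-improving inequality for their Fourier coefficients, which combines Hecke's estimate for $\SL_2(\ZZ)$ with Hermite's bound for the minimum of a quadratic form. The same argument gives the Grothendieck--Lefschetz condition for the boundary strata.
\end{abstract}

\section{Introduction}

Kudla's conjecture \cite{Kud97} predicts that generating series of special cycles are modular forms. Zhang \cite{Zha09} showed that these series have the symmetries of Siegel modular forms, which left open whether a formal series with such symmetries must converge. After work in genus $2$ going back to Aoki \cite{Aok00} and Ibukiyama--Poor--Yuen \cite{IPY13}, Bruinier and Raum proved convergence for the full modular group in \cite{BR15}. In \cite{BR24} they identified formal Siegel modular forms of any level with formal sections along the boundary. This ties convergence to the vanishing of coherent cohomology in the top two degrees, which their affine coverings give for $2\leq g\leq4$. Fan \cite{Fan25} proved the vanishing for every $g\geq2$, and the purpose of this paper is to give a simpler proof of that theorem.

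For a variety $V$, let $\ccd(V)$ be the largest $i$ such that $H^i(V,\mathcal F)\neq0$ for some coherent sheaf $\mathcal F$. Let $\Gamma\subset\Sp_{2g}(\QQ)$ be a subgroup containing some principal congruence subgroup $\Gamma(N)$ with finite index. We write $A_{g,\Gamma}$ for the Siegel modular variety of level $\Gamma$ over an algebraically closed field of characteristic $0$, and $d=g(g+1)/2$ for its dimension.

\begin{thm}[Fan; Theorem \ref{ccd_bound}]\label{main_thm}
For every $g\geq2$ and every level $\Gamma$, we have $\ccd(A_{g,\Gamma})\leq d-2$.
\end{thm}

The conjectured value is $d-g$, see \cite{Aty13} and \cite{Fan25}, and we do not address it. Our argument does apply without change to the smaller boundary strata considered by Fan. Let $D^{\min}_{\Gamma,l}$ be the union of the strata of genus at most $l$ in the minimal compactification $A^{\min}_{g,\Gamma}$. For a closed subset $Y$ of a variety $X$, let $X_{/Y}$ be the formal completion. The \emph{Grothendieck--Lefschetz condition} $\mathrm{Lef}(X,Y)$ asks that $H^0(V,\mathcal E)\to H^0(X_{/Y},\hat{\mathcal E})$ be bijective for every vector bundle $\mathcal E$ on an open neighborhood $V$ of $Y$.

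\begin{thm}[Fan; Corollary \ref{lef}]
The condition $\mathrm{Lef}(A^{\min}_{g,\Gamma},D^{\min}_{\Gamma,l})$ holds for $1\leq l\leq g-1$.
\end{thm}

Like Fan, we use a criterion of Hartshorne \cite{Har70} to reduce Theorem \ref{main_thm} to the algebraicity of formal sections. Fan proves algebraicity by means of the dimension estimates of \cite{BR15}, the theory of formal rational functions, the Hartshorne--Gieseker construction, the density of Hecke orbits, the congruence subgroup property, and van der Geer's bound on complete subvarieties. We use none of these.

The closest earlier work is that of Pollack \cite{Pol24}, \cite{Pol26}, who proves automatic convergence by direct estimates. (Raum's treatment of the Hermitian case \cite{Rau26} again goes through dimension estimates.) The idea of bounding Fourier coefficients by playing reduction theory for $\GL_g(\ZZ)$ against sup-norm bounds for Fourier--Jacobi coefficients is Pollack's. He works adelically with Jacobi forms of genus $g-1$. He first proves a quantitative Sturm bound, by cutting a Fourier series in two and absorbing the tail into the sup norm, and then runs an induction over ranges of $\det T$.

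Our proof needs neither the Sturm bound nor the induction. We use Jacobi forms of genus $1$ and matrix index $M$, as in \cite{Zha09}, so that the only fundamental domain involved is that of $\SL_2(\ZZ)$. Let $c(T)$ be the size of the $T$-th Fourier coefficient, fix a large exponent $\nu$, and let $B(x)$ be the supremum of $c(T)/(\det T)^{\nu}$ over all $T$ equivalent to a matrix whose index has $\det M\leq x$. This supremum is finite, since only finitely many Jacobi forms are involved. The key observation is that Hecke's estimate bounds each of these coefficients in terms of coefficients \emph{from the same set}, and gives
\[
c(T)\leq C_0\,B(x)\,(\det T)^{\nu-1}
\]
with $C_0$ independent of $x$. Hence $B(x)$ is controlled by the finitely many classes with $\det T\leq2C_0$, and the coefficients grow polynomially.

Section 2 carries out this estimate. Section 3 reads off Fourier series from formal sections, using the standard charts of a toroidal compactification. Section 4 recalls Hartshorne's criterion with its proof, and Section 5 deduces the two theorems.

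\section{Convergence of formal cusp forms}

In this section, we prove the convergence theorem, which involves no geometry. Fix integers $g\geq2$, $N\geq3$ and an even weight $k\geq0$. \emph{Constants implied by $\ll$ depend only on $g$, $N$ and $k$.}

The group $G=\Sp_{2g}(\ZZ)$ acts on functions on the Siegel upper half space $\HH_g$ by $(F|\gamma)(Z)=\det(CZ+D)^{-k}F(\gamma Z)$, where $(C\ D)$ is the lower block row of $\gamma$. Let $\Lambda$ be the lattice of integral symmetric $g\times g$ matrices with even diagonal, and $\Lambda^+$ the set of positive definite ones. Put $q^T=\exp(\pi i\tr(TZ)/N)$ and $T[u]=u^tTu$. We use the block decompositions
\[
Z=\begin{pmatrix}\tau&z^t\\ z&W\end{pmatrix},\qquad
T=\begin{pmatrix}n&r^t\\ r&M\end{pmatrix},
\]
with $W$ and $M$ of size $g-1$. We call $M$ the \emph{index} of $T$, and write $\Lambda^+_M$ for the set of $T\in\Lambda^+$ with a given positive definite index $M$.

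Let $P\subset G$ be the subgroup of maps $Z\mapsto uZu^t+s$, with $u\in\GL_g(\ZZ)$ and $s\in\Sym_g(\ZZ)$. It acts on formal series, sending $q^T$ to $e^{\pi i\tr(Ts)/N}q^{T[u]}$. Let $\iota\in G$ be the inversion in the first variable,
\begin{equation}\label{iota}
\iota(\tau,z,W)=(-1/\tau,\ z/\tau,\ W-zz^t/\tau),\qquad (F|\iota)(Z)=\tau^{-k}F(\iota Z).
\end{equation}
These formulas make sense on the larger domain $\mathcal H=\{Z\in\Sym_g(\CC)\mid\im\tau>0\}$. Together, $P$ and $\iota$ generate $G$. Indeed, the full inversion $Z\mapsto-Z^{-1}$ is a product of conjugates of $\iota$ by permutation matrices, and the full inversion and the translations generate $G$.

\begin{defn}\label{formal}
A \emph{formal cusp form} is a family of formal series $f_\gamma=\sum_{T\in\Lambda^+}a_\gamma(T)q^T$, indexed by $\gamma\in\Gamma(N)\backslash G$, with the following properties.
\begin{enumerate}[label=(\alph*)]
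\item We have $f_\gamma|\delta=f_{\gamma\delta}$ for all $\delta\in P$.
\item For each $M$, the subseries $f_{\gamma,M}=\sum_{T\in\Lambda_M^+}a_\gamma(T)q^T$ converges normally on $\mathcal H$, and $f_{\gamma,M}|\iota=f_{\gamma\iota,M}$.
\end{enumerate}
\end{defn}

Fix a formal cusp form and put $c(T)=\max_\gamma|a_\gamma(T)|$. By (a), $c(T)$ depends only on the class of $T$ under $T\mapsto T[u]$, $u\in\GL_g(\ZZ)$. In what follows, $\xi$ denotes a column vector $(1,\alpha)$ with $\alpha\in\RR^{g-1}$. Completing the square gives
\begin{equation}\label{square}
T[\xi]=\frac{\det T}{\det M}+M[\alpha+M^{-1}r],\qquad \frac{\det T}{\det M}=n-M^{-1}[r].
\end{equation}
We set
\[
\mu=\frac{\pi}{4N},\qquad \nu=g\Big(\frac k2+2\Big)-1,\qquad
S(M)=\sup_\xi\sum_{T\in\Lambda^+_M}c(T)\,e^{-\mu T[\xi]}.
\]
The first lemma is Hecke's classical estimate, with attention to the dependence on $M$.

\begin{lemma}\label{hecke}
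The number $S(M)$ is finite, and $c(T)\ll(\det T)^{k/2}S(M)$ for all $T\in\Lambda_M^+$.
\end{lemma}

\begin{proof}
Let $\mathcal R\subset\mathcal H$ be the set where $\im Z$ has rank one, that is, where $\im Z=v\,\xi\xi^t$ with $v=\im\tau$. On $\mathcal R$ we have $|q^T|=e^{-4\mu vT[\xi]}$. By (b) with $v=1/4$, the sum defining $S(M)$ is a continuous function of $\alpha$. It is $\ZZ^{g-1}$-periodic, because the matrices $u=\left(\begin{smallmatrix}1&0\\ *&1_{g-1}\end{smallmatrix}\right)\in\GL_g(\ZZ)$ preserve $c$ and $\Lambda_M^+$. So $S(M)$ is finite.

The maps $\iota$ and $\tau\mapsto\tau+1$ generate a copy of $\SL_2(\ZZ)$ in $G$. This group preserves $\mathcal R$, by the usual identity $(CZ+D)^t\,\im(\gamma Z)\,(C\bar Z+D)=\im Z$. By (a) and (b), it also preserves the function
\[
\Phi(Z)=v^{k/2}\max_\gamma|f_{\gamma,M}(Z)|.
\]
So to bound $\Phi$ on $\mathcal R$ we may assume that $v\geq1/2$. As $T[\xi]\geq1/\det M$ by \eqref{square}, we then have
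\[
v^{k/2}|q^T|\leq(\det M)^{k/2}\,(vT[\xi])^{k/2}e^{-4\mu vT[\xi]}
\ll(\det M)^{k/2}e^{-2\mu vT[\xi]}\leq(\det M)^{k/2}e^{-\mu T[\xi]}.
\]
Hence $\Phi\ll(\det M)^{k/2}S(M)$ on all of $\mathcal R$. Computing Fourier coefficients by integration over $\re Z$, we find
\[
c(T)\,v^{k/2}e^{-4\mu vT[\xi]}\ll(\det M)^{k/2}S(M)
\]
for all $v>0$ and all $\xi$. Now take $\alpha=-M^{-1}r$ and $v=\det M/\det T$, so that $vT[\xi]=1$.
\end{proof}

\begin{lemma}\label{count}
For all $M$ and $\xi$, we have $\sum_{T\in\Lambda^+_M}(\det T)^\nu e^{-\mu T[\xi]}\ll(\det M)^{\nu+1}$.
\end{lemma}

\begin{proof}
For fixed $r$, the numbers $h=n-M^{-1}[r]$ are positive and at least $1$ apart, so $\sum_nh^\nu e^{-\mu h}\ll1$. By \eqref{square}, the sum in the lemma is therefore
\[
\ll(\det M)^\nu\sum_{r\in\ZZ^{g-1}}e^{-\mu M[\alpha+M^{-1}r]}.
\]
The points $\alpha+M^{-1}r$ form $\det M$ cosets of $\ZZ^{g-1}$. Since $M$ is integral, distinct points of one coset are at least $1$ apart in the Euclidean norm $M[\,\cdot\,]^{1/2}$. By comparing volumes, at most $(2R+1)^{g-1}$ of them have norm at most $R$. So each coset contributes $\ll1$ to the last sum.
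\end{proof}

We need two classical theorems of Hermite, see \cite{Cas78}. First, for every positive definite real $g\times g$ matrix $Q$ there is a primitive vector $w\in\ZZ^g$ with $Q[w]\ll(\det Q)^{1/g}$. Second, the positive definite integral matrices of a given size and bounded determinant form finitely many classes.

The following statement is a variant of the convergence theorems of \cite{BR15} and \cite{Pol24}. Only its proof is new.

\begin{thm}\label{convergence}
Every formal cusp form converges on $\HH_g$. The sum $F$ of $f_1$ is a Siegel modular form of weight $k$ and level $\Gamma(N)$, and $f_\gamma$ is the Fourier series of $F|\gamma$.
\end{thm}

\begin{proof}
For $T\in\Lambda^+$, let $m(T)$ be the least determinant of the index of $T[u]$, for $u\in\GL_g(\ZZ)$. By Cramer's rule this determinant is $\det T\cdot T^{-1}[w]$, where $w^t$ is the first row of $u^{-1}$. Every primitive vector $w$ occurs, so Hermite's bound for $T^{-1}$ gives
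\begin{equation}\label{hermite}
m(T)\ll(\det T)^{1-1/g}.
\end{equation}
For $x\geq1$ put
\[
B(x)=\sup\left\{\frac{c(T)}{(\det T)^\nu}\ \middle|\ T\in\Lambda^+,\ m(T)\leq x\right\},
\]
with $\sup\emptyset=0$. The indices of determinant at most $x$ form finitely many classes, so finitely many sets $\Lambda_M^+$ represent all $T$ with $m(T)\leq x$. As $\nu\geq k/2$, Lemma \ref{hecke} shows that $B(x)$ is finite.

Suppose that $m(T)\leq x$, and choose $T$ in its class so that its index $M$ has determinant $m(T)$. Every $T'\in\Lambda_M^+$ satisfies $m(T')\leq\det M\leq x$, hence $c(T')\leq B(x)(\det T')^\nu$. By Lemma \ref{count}, we get $S(M)\ll B(x)\,m(T)^{\nu+1}$. Lemma \ref{hecke} and \eqref{hermite} now give
\[
c(T)\leq C_0\,B(x)\,(\det T)^{k/2+(\nu+1)(1-1/g)}=C_0\,B(x)\,(\det T)^{\nu-1},
\]
where $C_0$ depends only on $g$, $N$ and $k$.

Let $B_0$ be the supremum of $c(T)/(\det T)^\nu$ over the finitely many classes with $\det T\leq2C_0$. The last inequality shows that $B(x)\leq\max\{B_0,\,B(x)/2\}$. Since $B(x)$ is finite, $B(x)\leq B_0$. This holds for every $x$, so $c(T)\leq B_0(\det T)^\nu$ for all $T\in\Lambda^+$.

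Thus each $f_\gamma$ converges normally on $\HH_g$. The relations $f_\gamma|\delta=f_{\gamma\delta}$ hold for $\delta\in P$ by (a), and for $\delta=\iota$ by summing (b) over $M$. They therefore hold for all $\delta\in G$, which proves the theorem.
\end{proof}

\section{Formal sections along the boundary}\label{sec_boundary}

In this section, we attach a formal cusp form to a formal section. This is the usual construction of Fourier--Jacobi expansions, compare \cite[Chap.~V, \S1]{FC90} and \cite[\S3]{BR24}. We work over $\CC$ at level $\Gamma=\Gamma(N)$, with $N\geq3$.

Choose a smooth projective $\GL_g(\ZZ)$-admissible decomposition $\Sigma$ of the cone of positive semidefinite real matrices with rational kernel. It is locally finite on the positive definite matrices, and each of its cones is a face of a maximal cone, of dimension $d$. The \emph{rank} of a cone is the largest rank of its elements.

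The torus $\TT=\Sym_g(\CC)/N\Sym_g(\ZZ)$ has characters $q^T$, $T\in\Lambda$. Its toric embedding $\TT_\Sigma$ has one orbit $O_\rho$ for each $\rho\in\Sigma$, and $O_\rho$ is the quotient of $\TT$ by the image of the complex span of $\rho$. Let $\Omega_\rho$ be the image of $\HH_g$ in $O_\rho$. It is a connected Reinhardt domain, so holomorphic functions on it have normally convergent Laurent expansions. The union $\Omega=\bigcup_\rho\Omega_\rho$ is the interior of the closure of the image of $\HH_g$ in $\TT_\Sigma$.

Let $X=A^\Sigma_{g,\Gamma}$ be the toroidal compactification and $\omega$ its Hodge line bundle. We use the following standard facts from \cite[Chap.~III, \S\S5--7; Chap.~IV, \S2]{AMRT10} and \cite[Chap.~IV, \S\S2, 6; Chap.~V, \S\S1, 2, 5]{FC90}.
\begin{enumerate}[label=(T\arabic*)]
\item The variety $X$ is smooth and projective, and $G$ acts on $(X,\omega)$. The space $H^0(X,\omega^k)$ is the space of modular forms of weight $k$ and level $\Gamma$, with $\gamma^*F=F|\gamma$.
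\item The map $\HH_g\to A_{g,\Gamma}$ induces a local isomorphism $p:\Omega\to X$, and the $G$-translates of $p(\Omega)$ cover $X$. The standard trivialization of $\omega$ over $\HH_g$ extends to a trivialization of $p^*\omega$.
\item If $\rho$ has rank $e$, then the image of $p(\Omega_\rho)$ in $A^{\min}_{g,\Gamma}$ lies in a stratum of genus $g-e$.
\item There are an even $k>0$ and an effective divisor $E$ with support $X\setminus A_{g,\Gamma}$ such that $\omega^k(-E)$ is ample. (Indeed, $X$ is the normalized blow-up of $A^{\min}_{g,\Gamma}$ along an ideal whose zero set is the boundary.)
\end{enumerate}

Fix $1\leq l\leq g-1$, and let $Y\subset X$ be the preimage of $D^{\min}_{\Gamma,l}$, with ideal sheaf $\mathcal I$. For Theorem \ref{main_thm} one only needs $l=g-1$, where $Y$ is the whole boundary. Let $\Sigma_Y$ be the set of cones of rank at least $g-l$. Then $Y$ is $G$-stable, and $p^{-1}(Y)=\bigcup_{\rho\in\Sigma_Y}\Omega_\rho$ by (T3).

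Let $k\geq0$ be even, and consider a formal section
\[
f\in H^0(X_{/Y},\hat\omega^k)=\varprojlim_n H^0(X,\omega^k/\mathcal I^n\omega^k).
\]
For $\rho\in\Sigma_Y$ of dimension $j$, the toric chart of $\rho$ is $\CC^j\times(\CC^\times)^{d-j}$. Its coordinates $t_1,\dots,t_d$ are characters of $\TT$, and $O_\rho=\{t_1=\dots=t_j=0\}$. So $p^*f$ has a formal Taylor expansion in $t_1,\dots,t_j$, whose coefficients are holomorphic on $\Omega_\rho$. Expanding these in Laurent series gives a formal series $f^\rho$ in the $q^T$. It does not depend on the coordinates, since a different choice only permutes $t_1,\dots,t_j$, multiplies them by characters of $O_\rho$, and changes the basis of characters of $O_\rho$.

\begin{lemma}\label{expansion}
The series $f^\rho$ is the same for all $\rho\in\Sigma_Y$. We call it the Fourier series of $f$. If the Fourier series of $\gamma^*f$ vanishes for every $\gamma\in G$, then $f=0$.
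\end{lemma}

\begin{proof}
Let $\rho\in\Sigma_Y$ be a face of a maximal cone $\sigma$, whose chart is $\CC^d$. Modulo $\mathcal I^n$, we can represent $p^*f$ by a holomorphic function on a small polydisc about the origin. For such a function, both expansions are its Taylor series at the origin. Any given coefficient of $f^\rho$ or $f^\sigma$ can be computed from this representative once $n$ is large, so $f^\rho=f^\sigma$.

Following a segment in the positive definite cone, we can join any two maximal cones by a chain in which neighbors share a face of rank $g$. This proves the first assertion.

If all the Fourier series vanish, then by (T2) the image of $f$ in the completed stalk is zero at every closed point of $Y$. By Krull's intersection theorem, $f$ is then zero modulo each $\mathcal I^n$.
\end{proof}

If $f$ is the completion of a modular form, its Fourier series is the usual one. Now let $E$ be any effective divisor with support $X\setminus A_{g,\Gamma}$. As completion is exact, formal sections of $\omega^k(-E)$ form a subspace of $H^0(X_{/Y},\hat\omega^k)$.

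\begin{lemma}\label{symmetry}
If $f$ is a formal section of $\omega^k(-E)$, then the Fourier series $f_\gamma$ of the sections $\gamma^*f$ make up a formal cusp form.
\end{lemma}

\begin{proof}
Each $\gamma^*f$ vanishes on the boundary, so in the chart of any maximal cone, $f_\gamma$ is a power series divisible by $t_1\cdots t_d$. Hence if $q^T$ occurs in $f_\gamma$, then $\tr(TQ)>0$ for every nonzero $Q$ in the support of $\Sigma$. Taking $Q=ww^t$ with $w\in\QQ^g\setminus\{0\}$ shows that the rational matrix $T$ is positive definite.

The action of $P$ on $\TT$ extends to $\Omega$, permutes the charts of the maximal cones, and commutes with $p$. This gives property (a) of Definition \ref{formal}.

For (b), note that the matrices with upper left entry $0$ form a face of the support of $\Sigma$. So some $\rho\in\Sigma$ spans the space of matrices $\left(\begin{smallmatrix}0&0\\0&*\end{smallmatrix}\right)$. It has rank $g-1$, hence lies in $\Sigma_Y$. The domain $\Omega_\rho$ is the quotient by $N\ZZ^g$ of the space $\HH_1\times\CC^{g-1}$ of pairs $(\tau,z)$, and we can choose $t_1,\dots,t_j$ to be characters in $W$ alone. The terms of the Taylor expansion of $p^*\gamma^*f$ along $\Omega_\rho$ then have the form
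\[
f_{\gamma,M}=\phi_{\gamma,M}(\tau,z)\exp(\pi i\tr(MW)/N),
\]
with $\phi_{\gamma,M}$ holomorphic on $\Omega_\rho$. So the series $f_{\gamma,M}$ converges normally on $\mathcal H$.

By \eqref{iota}, $\iota$ acts on the space $\HH_1\times\CC^{g-1}\times\CC^j$ with coordinates $(\tau,z,t_1,\dots,t_j)$, multiplying each $t_i$ by a nowhere vanishing function of $(\tau,z)$. By continuity, this action commutes with the map to $X$ defined near $t_1=\dots=t_j=0$. So $\iota$ acts on Taylor expansions term by term, that is, $f_{\gamma,M}|\iota=f_{\gamma\iota,M}$.
\end{proof}

\section{Cohomological dimension and formal sections}

In this section, we recall Hartshorne's criterion \cite[Chap.~III, \S3; Chap.~IV, \S1]{Har70}, which is also used in \cite{Fan25}. We include the short proofs.

\begin{lemma}\label{test}
Let $V$ be a quasi-projective variety, $\mathcal L$ an ample line bundle and $\mathcal K$ any line bundle on $V$. Then $\ccd(V)\leq e$ if and only if $H^i(V,\mathcal K\otimes\mathcal L^{-m})=0$ for all $i>e$ and all large $m$. In particular, $\ccd(V)$ is unchanged by extension of the ground field.
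\end{lemma}

\begin{proof}
Assume the vanishing. Every coherent sheaf $\mathcal F$ is a quotient of a finite sum of copies of $\mathcal K\otimes\mathcal L^{-m}$ with $m$ large. If $\mathcal F'$ is the kernel, then $H^i(V,\mathcal F)$ injects into $H^{i+1}(V,\mathcal F')$ for $i>e$. Descending induction on $i$ gives $\ccd(V)\leq e$. The converse is clear, and the last assertion follows by flat base change.
\end{proof}

\begin{prop}[Hartshorne]\label{criterion}
Let $X$ be an irreducible smooth projective variety of dimension $d\geq2$, let $Y\subset X$ be closed, and let $\mathcal L$ be ample. If $H^0(X,\mathcal L^m)\to H^0(X_{/Y},\hat{\mathcal L}^m)$ is bijective for all large $m$, then $\ccd(X\setminus Y)\leq d-2$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the canonical bundle, $\mathcal I$ the ideal of $Y$, and $\mathcal F=\mathcal K\otimes\mathcal L^{-m}$ with $m$ large. Consider the exact sequence
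\[
H^{d-1}(X,\mathcal F)\to H^{d-1}(X\setminus Y,\mathcal F)\to H^d_Y(X,\mathcal F)\xrightarrow{\ \beta\ }H^d(X,\mathcal F)\to H^d(X\setminus Y,\mathcal F)\to0.
\]
The first term is dual to $H^1(X,\mathcal L^m)=0$. Since $H^d_Y(X,\mathcal F)=\varinjlim_n\Ext^d(\mathcal L^m/\mathcal I^n\mathcal L^m,\mathcal K)$, Serre duality identifies the transpose of $\beta$ with the map
\[
H^0(X,\mathcal L^m)\longrightarrow\varprojlim_nH^0(X,\mathcal L^m/\mathcal I^n\mathcal L^m).
\]
So $\beta$ is bijective, and $H^i(X\setminus Y,\mathcal F)=0$ for $i\geq d-1$. Now apply Lemma \ref{test}.
\end{proof}

\section{Main results}

In this section, we combine the preceding results, first at principal level and then in general.

\begin{thm}\label{principal}
For $X$ and $Y$ as in Section \ref{sec_boundary}, we have $\ccd(X\setminus Y)\leq d-2$.
\end{thm}

\begin{proof}
Let $\mathcal L=\omega^k(-E)$ be as in (T4). Its positive powers have the same form, so by Proposition \ref{criterion} it suffices to show that $H^0(X,\mathcal L)\to H^0(X_{/Y},\hat{\mathcal L})$ is bijective. It is injective because $X$ is integral and $Y$ is not empty.

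Let $f$ be a formal section of $\mathcal L$. By Lemma \ref{symmetry}, Theorem \ref{convergence} and (T1), there is an $F\in H^0(X,\omega^k)$ such that $\gamma^*F$ and $\gamma^*f$ have the same Fourier series for every $\gamma\in G$. By Lemma \ref{expansion}, $f$ is the completion of $F$. In particular, $F$ is divisible by a local equation of $E$ at every point of $Y$. Every component of $E$ meets $Y$, because every ray of $\Sigma$ is a face of a maximal cone. So $F\in H^0(X,\mathcal L)$.
\end{proof}

\begin{thm}\label{ccd_bound}
Over any algebraically closed field of characteristic $0$, we have $\ccd(A_{g,\Gamma})\leq d-2$ for every $g\geq2$ and every level $\Gamma$.
\end{thm}

\begin{proof}
The variety $A_{g,\Gamma}$ is defined over $\overline{\QQ}$, so by Lemma \ref{test} we may work over $\CC$. Choose $N\geq3$ with $\Gamma(N)\subset\Gamma$. Theorem \ref{principal} with $l=g-1$ gives $\ccd(A_{g,\Gamma(N)})\leq d-2$.

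The map $h:A_{g,\Gamma(N)}\to A_{g,\Gamma}$ is a finite surjection of normal varieties, so the trace divided by the degree splits $\mathcal O\to h_*\mathcal O$. Every coherent sheaf $\mathcal F$ on $A_{g,\Gamma}$ is therefore a direct summand of $\mathcal F\otimes h_*\mathcal O=h_*h^*\mathcal F$. Hence $H^i(A_{g,\Gamma},\mathcal F)$ is a direct summand of $H^i(A_{g,\Gamma(N)},h^*\mathcal F)$, which vanishes for $i\geq d-1$.
\end{proof}

This completes the proof of Theorem \ref{main_thm}. For the corollary we quote one more result, \cite[Chap.~IV, Prop.~1.1]{Har70}: if $X$ is irreducible, smooth and projective of dimension $d$ and $\ccd(X\setminus Y)\leq d-2$, then $Y$ meets every nonzero effective divisor and $\mathrm{Lef}(X,Y)$ holds. Hartshorne's definition of $\mathrm{Lef}$ allows one to shrink the neighborhood $V$. This makes no difference here, since every neighborhood of $Y$ has complement of codimension at least $2$.

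\begin{cor}\label{lef}
The condition $\mathrm{Lef}(A^{\min}_{g,\Gamma},D^{\min}_{\Gamma,l})$ holds for every level $\Gamma$ and $1\leq l\leq g-1$.
\end{cor}

\begin{proof}
Take $X$ and $Y$ as in Section \ref{sec_boundary} for some $\Gamma(N)\subset\Gamma$. They are defined over $\overline{\QQ}$, so Theorem \ref{principal}, Lemma \ref{test} and the result just quoted give $\mathrm{Lef}(X,Y)$ over our ground field. The natural map $h:X\to A^{\min}_{g,\Gamma}$ is proper, surjective and generically finite, with normal target, and $Y=h^{-1}(D^{\min}_{\Gamma,l})$.

Let $\mathcal E$ be a vector bundle on a neighborhood of $D^{\min}_{\Gamma,l}$. Completion is bijective on sections of $h^*\mathcal E$. By the theorem on formal functions, it is then bijective on sections of $h_*h^*\mathcal E=\mathcal E\otimes h_*\mathcal O_X$. The trace makes $\mathcal E$ a direct summand of this sheaf, so the same holds for $\mathcal E$.
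\end{proof}

\begin{thebibliography}{AMRT10}

\bibitem[AMRT10]{AMRT10}
Avner Ash, David Mumford, Michael Rapoport, and Yung-Sheng Tai.
\newblock {\em Smooth compactifications of locally symmetric varieties}.
\newblock Cambridge University Press, second edition, 2010.

\bibitem[Aok00]{Aok00}
Hiroki Aoki.
\newblock Estimating Siegel modular forms of genus 2 using Jacobi forms.
\newblock {\em Journal of Mathematics of Kyoto University}, 40:581--588, 2000.

\bibitem[Aty13]{Aty13}
Anant Atyam.
\newblock Affine stratification of $\mathcal A_4$.
\newblock arXiv:1312.5795, 2013.

\bibitem[BR15]{BR15}
Jan Hendrik Bruinier and Martin Raum.
\newblock Kudla's modularity conjecture and formal Fourier--Jacobi series.
\newblock {\em Forum of Mathematics, Pi}, 3:e7, 2015.

\bibitem[BR24]{BR24}
Jan Hendrik Bruinier and Martin Raum.
\newblock Formal Siegel modular forms for arithmetic subgroups.
\newblock {\em Transactions of the American Mathematical Society, Series B}, 11:1394--1434, 2024.

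\bibitem[Cas78]{Cas78}
J.~W.~S. Cassels.
\newblock {\em Rational quadratic forms}.
\newblock Academic Press, 1978.

\bibitem[Fan25]{Fan25}
Haocheng Fan.
\newblock On the cohomological dimension of Siegel modular varieties and the modularity of formal Siegel modular forms.
\newblock arXiv:2511.00799, 2025.

\bibitem[FC90]{FC90}
Gerd Faltings and Ching-Li Chai.
\newblock {\em Degeneration of abelian varieties}.
\newblock Springer, 1990.

\bibitem[Har70]{Har70}
Robin Hartshorne.
\newblock {\em Ample subvarieties of algebraic varieties}, Lecture Notes in Mathematics 156.
\newblock Springer, 1970.

\bibitem[IPY13]{IPY13}
Tomoyoshi Ibukiyama, Cris Poor, and David~S. Yuen.
\newblock Jacobi forms that characterize paramodular forms.
\newblock {\em Abhandlungen aus dem Mathematischen Seminar der Universit\"at Hamburg}, 83:111--128, 2013.

\bibitem[Kud97]{Kud97}
Stephen~S. Kudla.
\newblock Algebraic cycles on Shimura varieties of orthogonal type.
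\newblock {\em Duke Mathematical Journal}, 86:39--78, 1997.

\bibitem[Pol24]{Pol24}
Aaron Pollack.
\newblock Automatic convergence for Siegel modular forms.
\newblock arXiv:2408.16392, 2024.

\bibitem[Pol26]{Pol26}
Aaron Pollack.
\newblock Automatic convergence for holomorphic modular forms.
\newblock arXiv:2603.00838, 2026.

\bibitem[Rau26]{Rau26}
Martin Raum.
\newblock The geometric unitary Kudla conjecture.
\newblock arXiv:2603.04282, 2026.

\bibitem[Zha09]{Zha09}
Wei Zhang.
\newblock {\em Modularity of generating functions of special cycles on Shimura varieties}.
\newblock PhD thesis, Columbia University, 2009.

\end{thebibliography}

\end{document}
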